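\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\adim}{dim_A}
\DeclareMathOperator{\ldim}{dim_L}
\DeclareMathOperator{\mldim}{dim_{ML}}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Bounds for bilipschitz invariant dimensions]{Counting gaps: a short proof of the optimal bounds for bilipschitz invariant dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the following theorem of Balka and Keleti. If a dimension of compact subsets of $\R^n$ is monotone, bilipschitz invariant and takes the expected value on homogeneous self-similar Cantor sets, then it is at least the modified lower dimension. On the line it is also at most the Assouad dimension, while for $n>1$ it need not be.

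The upper bound comes from a single formula: counting the long gaps to the left of a point, modulo a fixed integer, defines a bilipschitz embedding into a self-similar set. The proof uses no Ahlfors--David regular sets and none of the embedding theorems for them.
\end{abstract}

\maketitle

\section{Introduction}

Fractal geometry works with many notions of dimension, and they can be far apart on a given compact set. Nevertheless, most of them have the following three properties in common (the terms are explained in Section~\ref{s:prel}):
\begin{enumerate}
\item\label{i:norm} normalization: $D(S)$ is the similarity dimension of $S$ whenever $S$ is a homogeneous self-similar set with the strong separation condition,
\item\label{i:mon} monotonicity: $D(A)\le D(B)$ whenever $A\subset B$,
\item\label{i:bilip} invariance: bilipschitz equivalent sets have the same value of $D$.
\end{enumerate}

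Rutar asked how much these properties say about $D$. Balka and Keleti \cite[Theorem~1.2]{BK} answered in terms of the modified lower dimension $\mldim$ and the Assouad dimension $\adim$. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Balka--Keleti]\label{t:main}
Let $n\ge1$, and let $D$ assign a number in $[0,n]$ to each compact subset of $\R^n$ so that \eqref{i:norm}--\eqref{i:bilip} hold.
\begin{enumerate}[(i)]
\item Every compact $K\subset\R^n$ satisfies $\mldim K\le D(K)$.
\item If $n=1$, then every compact $K\subset\R$ satisfies $D(K)\le\adim K$.
\end{enumerate}
For each $n>1$ the inequality in \textup{(ii)} fails for some such $D$ and some compact $K\subset\R^n$.
\end{theorem}

Both inequalities are proved by comparing $K$ with a self-similar set. In \cite{BK} each comparison passes through an intermediate Ahlfors--David regular set. For (i), a regular subset of $K$ is taken from the proof of \cite[Theorem~3.4.3]{F}, and a Cantor set is embedded into it by a theorem of Mattila and Saaranen \cite[Theorem~3.1]{MS}. For (ii), $K$ is enlarged to the limit set of a tree of dyadic cubes. This set is shown to be regular with the help of the Lipschitz decomposable relations of K\"aenm\"aki and Rutar \cite{KR}, and then it is embedded into a Cantor set by \cite[Theorem~3.3]{MS}. The last theorem in turn rests on a decomposition lemma for measures, and on a simultaneous recursive construction of nested partitions of the domain and nested balls in the target.

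We replace this whole proof of (ii) by a formula. Let $K\subset[0,1]$ be compact with $\adim K<1$, and let $G_m(x)$ count the gaps of $K$ that lie to the left of $x$ and are longer than $r^{m+1}$. For suitable $r$ and $k$ the required embedding is
\begin{equation}\label{e:formula}
f(x)=\frac1k\sum_{m=0}^\infty \bigl(G_m(x)\bmod k\bigr)\,r^m .
\end{equation}
It works because the longest gap between two points of $K$ determines both their distance, up to a constant factor, and the first digit in which their images differ. Relating dimensions to gap lengths is an old idea, see \cite{GHM} for the Assouad dimension, but we are not aware of an earlier use of \eqref{e:formula}.

Our proof of (i) is a shortcut through known arguments. We choose one tree of separated points directly in $K$, and use its first generation as the translation vectors of the self-similar set. Trees of this kind, and the estimate in Lemma~\ref{l:tree}, appear in the proof of \cite[Theorem~3.1]{MS}. Balka, Elekes and Kiss \cite{BEK} used such trees to characterize $\mldim$. The counterexample for $n>1$ is already very simple in \cite{BK}, and we keep it with an inessential change.

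Both inequalities are derived from the definitions alone. The counterexample uses only textbook properties of the Hausdorff dimension. The diameter restricted Hausdorff dimensions, which form an independent part of \cite{BK}, are not considered here.

\subsection*{Structure of the paper}
Section~\ref{s:prel} fixes the definitions. The entire proof of Theorem~\ref{t:main} is in Section~\ref{s:proof}. Section~\ref{s:higher} is a supplement, which shows what takes the place of (ii) when $n>1$.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
We write $B(x,R)$ for the closed ball with center $x$ and radius $R$, and $N(X,\delta)$ for the least number of closed balls of radius $\delta$ needed to cover $X$. Points are called \emph{$\delta$-separated} if their mutual distances are at least $\delta$. A map between metric spaces is a \emph{bilipschitz embedding} if it multiplies all distances by factors lying between two positive constants. Its domain and its image are then \emph{bilipschitz equivalent}.

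\subsection{Assouad-type dimensions}
Let $X\subset\R^n$. The \emph{Assouad dimension} $\adim X$ is the infimum of the exponents $\alpha$ for which the ratio
\begin{equation*}
N(X\cap B(x,R),\delta)\big/(R/\delta)^\alpha
\end{equation*}
is bounded above for $x\in X$ and $0<\delta<R$. The \emph{lower dimension} $\ldim X$ is the supremum of the exponents for which this ratio is bounded away from zero for $x\in X$ and $0<\delta<R\le\diam X$. As usual, both dimensions are $0$ if $X$ has at most one point. The \emph{modified lower dimension} is $\mldim X=\sup_{E\subset X}\ldim E$. See \cite{F} for background.

We use these definitions in the following form.
\begin{itemize}
\item[(L)] If $\ldim E>s$, then there is a $c>0$ such that $E\cap B(x,R)$ contains at least $c(R/\delta)^s$ points that are $\delta$-separated, whenever $x\in E$ and $0<\delta<R\le\diam E$.
\item[(A)] If $\adim K<s$, then there is a $C\ge1$ such that each subset of $K$ of diameter at most $R$ is covered by at most $C(R/\delta)^s$ closed balls of diameter $\delta$, whenever $0<\delta\le R$.
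\end{itemize}
For (L), note that the balls of radius $\delta$ around a maximal $\delta$-separated subset form a cover. For (A), apply the definition with $\delta/2$ in place of $\delta$.

\subsection{Self-similar sets and sequence spaces}
A non-empty compact set $S\subset\R^n$ is a \emph{homogeneous self-similar set with the strong separation condition} (SSC) if it is the disjoint union of $k$ similar copies of itself, all with the same ratio $r\in(0,1)$. Its \emph{similarity dimension} is $\log k/\log(1/r)$.

Let $\Sigma_{k,r}$ be the compact metric space of the sequences $a=(a_0,a_1,\dots)$ with terms in $\{0,\dots,k-1\}$, where two sequences have distance $r^m$ if $m$ is the first index at which they differ. Finite sequences are called \emph{words}, and $a|m$ denotes the word $a_0\dots a_{m-1}$ of length $m$.

\section{Bounds for bilipschitz invariant dimensions}\label{s:proof}

\subsection{Copies of the sequence space}
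The only preparation we need is the following standard estimate.

\begin{lemma}\label{l:tree}
Let $k\ge2$ and $0<r\le1/2$.
\begin{enumerate}[(a)]
\item Let a point $x_w\in\R^n$ be given for every word $w$. Assume that for each $m\ge0$ and each $w$ of length $m$, the $k$ points $x_{wi}$ lie in $B(x_w,r^m)$ and are $5r^{m+1}$-separated. Then $\pi(a)=\lim_{m\to\infty}x_{a|m}$ defines a bilipschitz embedding $\pi\colon\Sigma_{k,r}\to\R^n$.
\item If $v_0,\dots,v_{k-1}\in B(0,1)$ are $5r$-separated, then $a\mapsto\sum_{m\ge0}r^mv_{a_m}$ is a bilipschitz embedding of $\Sigma_{k,r}$. Its image $S$ is a homogeneous self-similar set with the SSC of similarity dimension $\log k/\log(1/r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Summing a geometric series shows that the limit exists and that $|\pi(a)-x_{a|m}|\le2r^m$ for all $m$. Hence, if $a$ and $b$ first differ at index $m$, then
\begin{equation*}
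r^{m+1}=5r^{m+1}-4r^{m+1}\le|\pi(a)-\pi(b)|\le4r^m.
\end{equation*}

(b) Apply (a) with $x_\emptyset=0$ and $x_{wi}=x_w+r^mv_i$, where $m$ is the length of $w$. The sequences starting with $i$ are mapped onto $v_i+rS$. These $k$ sets partition $S$, since $\pi$ is injective.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{t:main}\,(i)]
We may assume that $\mldim K>0$. Let $0<t<s<\mldim K$, and take $E\subset K$ with $\ldim E>s$. After applying a similarity to $K$, we have $0\in E$ and $\diam E=1$. Let $c$ be given by (L). As $t<s$, we can fix $r\in(0,1/5)$ so small that
\begin{equation*}
k:=\lceil r^{-t}\rceil\le c(5r)^{-s}.
\end{equation*}
Let $x_\emptyset=0$. Given $x_w\in E$ for a word $w$ of length $m$, use (L) to choose $k$ points $x_{wi}\in E\cap B(x_w,r^m)$ that are $5r^{m+1}$-separated.

Since $K$ is closed, Lemma~\ref{l:tree}\,(a) gives a compact set $F\subset K$ that is bilipschitz equivalent to $\Sigma_{k,r}$. Lemma~\ref{l:tree}\,(b), applied to the first generation $v_i=x_i$, gives a self-similar set $S\subset\R^n$ that is also bilipschitz equivalent to $\Sigma_{k,r}$. Therefore
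\begin{equation*}
D(K)\ge D(F)=D(S)=\frac{\log k}{\log(1/r)}\ge t.
\end{equation*}
Letting $t\to\mldim K$ finishes the proof.
\end{proof}

\subsection{The upper bound on the line}
A \emph{gap} of a compact set $K\subset\R$ is a bounded component of $\R\setminus K$. Only finitely many gaps are longer than a given positive number.

\begin{proof}[Proof of Theorem~\ref{t:main}\,(ii)]
We may assume that $K\subset[0,1]$ and, as $D(K)\le1$, that $\adim K<1$. Let $\adim K<s<t<1$, let $C$ be given by (A), and put $L=(2C)^{1/(1-s)}$. As $s<t<1$, we can fix $r\in(0,1/2)$ so small that $k:=\lfloor r^{-t}\rfloor\ge2$ and
\begin{equation}\label{e:k}
C(L/r)^s\le k\le\frac1{5r}.
\end{equation}
For $x\in K$ and $m\ge0$ let $G_m(x)$ be the number of gaps to the left of $x$ that are longer than $r^{m+1}$. We claim that
\begin{equation*}
\varphi\colon K\to\Sigma_{k,r},\qquad \varphi(x)=\bigl(G_m(x)\bmod k\bigr)_{m\ge0}
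\end{equation*}
is a bilipschitz embedding.

Fix $x<y$ in $K$. Let $g$ be the length of the longest gap in $[x,y]$, with $g=0$ if there is none. Take any $\delta>0$ with $g\le\delta\le y-x$. By (A), the set $K\cap[x,y]$ is covered by at most $C((y-x)/\delta)^s$ intervals of length $\delta$. Every point of $[x,y]$ is within $\delta/2$ of this set, so the concentric intervals of length $2\delta$ cover $[x,y]$. Thus $y-x\le2\delta C((y-x)/\delta)^s$, that is, $y-x\le L\delta$. As $\delta$ was arbitrary, $y-x\le Lg$. In particular $0<g\le1$, so $r^{m+1}<g\le r^m$ for some $m\ge0$, and then
\begin{equation}\label{e:dist}
r^{m+1}<y-x\le Lr^m.
\end{equation}

It remains to see that $\varphi(x)$ and $\varphi(y)$ first differ at index $m$. No gap in $[x,y]$ is longer than $r^m$, so $G_j(x)=G_j(y)$ for all $j<m$. The number of gaps in $[x,y]$ longer than $r^{m+1}$ is $q:=G_m(y)-G_m(x)\ge1$. They cut $K\cap[x,y]$ into $q+1$ non-empty parts, and an interval of length $r^{m+1}$ meets at most one part. Hence (A), \eqref{e:dist} and \eqref{e:k} give
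\begin{equation*}
q+1\le C\Bigl(\frac{y-x}{r^{m+1}}\Bigr)^s\le C(L/r)^s\le k.
\end{equation*}
So $0<q<k$, and $G_m(x)\not\equiv G_m(y)\pmod k$. The distance of $\varphi(x)$ and $\varphi(y)$ is therefore $r^m$, and the claim follows from \eqref{e:dist}.

By \eqref{e:k} the points $v_i=i/k$ are $5r$-separated. Composing $\varphi$ with the map of Lemma~\ref{l:tree}\,(b), we obtain a bilipschitz embedding $f$ of $K$ into the self-similar set $S\subset\R$ of that lemma; this is the map \eqref{e:formula}. Therefore
\begin{equation*}
D(K)=D(f(K))\le D(S)=\frac{\log k}{\log(1/r)}\le t.
\end{equation*}
Letting $t\to\adim K$ finishes the proof.
\end{proof}

\subsection{Failure of the upper bound for $n>1$}
The following example completes the proof of Theorem~\ref{t:main}. It is \cite[Example~5.3]{BK}, with the Hausdorff dimension in place of the Assouad dimension.

\begin{example}\label{ex:segment}
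Let $n>1$. Put $D(K)=\hdim K$ for the totally disconnected compact sets $K\subset\R^n$, and $D(K)=n$ for all other compact sets. The Hausdorff dimension has values in $[0,n]$ and satisfies \eqref{i:norm}--\eqref{i:bilip}, see \cite[Chapters~2 and~9]{Fa}. Total disconnectedness passes to subsets and to homeomorphic images, and it holds for self-similar sets with the SSC. So $D$ satisfies \eqref{i:norm}--\eqref{i:bilip} as well. However, a closed line segment $I$ has $D(I)=n>1=\adim I$.
\end{example}

\section{The greatest dimension in $\R^n$}\label{s:higher}

This section is not needed for Theorem~\ref{t:main}. Balka and Keleti also obtain the inequality of (ii) for subsets of $\R^n$ of Assouad dimension less than one \cite[Theorem~5.12]{BK}, and they describe the greatest admissible $D$ as an infimum over self-similar sets \cite[Example~5.4]{BK}. Here we recover the former result and evaluate that infimum, using a notion of David and Semmes \cite{DS}.

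\begin{defi}
A \emph{$\delta$-chain} is a finite sequence of points with consecutive distances at most $\delta$. Two points of $K$ are in the same \emph{$\delta$-component} if a $\delta$-chain in $K$ joins them. The set $K$ is \emph{uniformly disconnected} if there is an $L\ge1$ such that for all $\delta>0$ its $\delta$-components have diameter at most $L\delta$.
\end{defi}

The ingredients of the next theorem are known. Its last assertion is \cite[Proposition~5.1.7]{MT}. The embedding in its proof uses nested partitions, as does \cite[Theorem~3.3]{MS}. It is also close to the theorem of Luukkainen and Movahedi-Lankarani \cite{LM} that ultrametric spaces of Assouad dimension less than $n$ have bilipschitz embeddings into $\R^n$.

\begin{theorem}\label{t:greatest}
Among the $[0,n]$-valued functions on the compact subsets of $\R^n$ that satisfy \eqref{i:norm}--\eqref{i:bilip}, the greatest one is
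\begin{equation*}
D^*(K)=\begin{cases}\adim K&\text{if $K$ is uniformly disconnected},\\ n&\text{otherwise}.\end{cases}
\end{equation*}
Every compact $K\subset\R^n$ with $\adim K<1$ is uniformly disconnected.
\end{theorem}

\begin{proof}
Uniform disconnectedness passes to subsets and to bilipschitz images. It holds for every $\Sigma_{k,r}$ with $L=1$. Hence it holds for every homogeneous self-similar set with the SSC, as the natural coding of such a set is bilipschitz. Since $\adim$ has values in $[0,n]$ and satisfies \eqref{i:norm}--\eqref{i:bilip} (see \cite{F}), the same is true for $D^*$.

Let $D$ be any such function. To prove $D(K)\le D^*(K)$, we may assume that $K$ is uniformly disconnected with constant $L$, that $\diam K\le1$, and that $\adim K<n$. Let $\adim K<s<t<n$ and let $C$ be given by (A). Fix $r\in(0,1/2)$ so small that $k:=\lfloor r^{-t}\rfloor\ge C(L/r)^s$ and the grid $5r\Z^n$ has at least $k$ points in $B(0,1)$.

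A ball of diameter $r^{m+1}$ meets at most one $r^{m+1}$-component. So by (A) each $r^m$-component splits into at most $k$ of them, which we label by distinct elements of $\{0,\dots,k-1\}$. For $m\ge0$ let $a_m(x)$ be the label of the $r^{m+1}$-component of $x$. Given $x\ne y$ in $K$, let $m\ge0$ be the largest integer for which they lie in the same $r^m$-component. Then their sequences of labels first differ at index $m$, and $r^{m+1}<|x-y|\le Lr^m$. Thus $K$ has a bilipschitz embedding into $\Sigma_{k,r}$. Lemma~\ref{l:tree}\,(b), applied to $k$ grid points, yields $D(K)\le\log k/\log(1/r)\le t$. Hence $D(K)\le\adim K$.

Finally, let $\adim K<s<1$, and let $x,y$ be joined by a $\delta$-chain in $K$, where $R:=|x-y|\ge\delta$. By (A) the set $T=\{|z-x|:z\in K\cap B(x,R)\}$ is covered by at most $C(2R/\delta)^s$ intervals of length $\delta$. The chain shows that every point of $[0,R]$ is within $\delta$ of $T$. So $R\le3\delta C(2R/\delta)^s$, which bounds $R/\delta$ in terms of $C$ and $s$.
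\end{proof}

\begin{remark}
In \cite[Theorem~5.12]{BK} the function $D$ may also be defined, and monotone, on some non-compact sets. For a bounded $K$ in its domain with $\adim K<1$, Theorem~\ref{t:greatest} gives $D(K)\le D(\overline K)\le\adim\overline K=\adim K$, so that version follows too.
\end{remark}

\end{document}
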